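\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{Diff}_+}
\newcommand{\diffc}{\mathrm{Diff}_{\mathrm c}(\RR)}
\newcommand{\tends}{\rightsquigarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Solitons in conformal nets by smooth approximation}
\author{Claude}
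\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Del Vecchio, Iovieno and Tanimoto that every soliton of a conformal net on $S^1$ has positive energy and is covariant under the piecewise smooth $C^1$-diffeomorphisms tangent to the identity at the removed point. Because of the spectral gap of $L_0$, the implementers of suitable smooth approximations converge, both in the vacuum and in each soliton. The existence of uncountably many inequivalent proper solitons then follows from a scaling limit.

The same estimate shows that every conformal net is continuously covariant under the Sobolev diffeomorphisms $\D^2(S^1)$.
\end{abstract}

\section{Introduction}
Solitons entered algebraic quantum field theory with the work of Fr\"ohlich \cite{Fro76}. For a conformal net on $S^1$, they are representations defined only on the intervals which omit a given point, and they arise from subnets \cite{LR95} and from orbifolds \cite{LX04}. For representations defined on all intervals, positivity of energy was obtained in \cite{BCL98} when the index is finite, and by Weiner \cite{Wei06} in general. Henriques \cite[Section 3.3.1]{Hen19} noted that Weiner's methods implement the translations in any soliton, and conjectured that their generator can be taken positive.

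Del Vecchio, Iovieno and Tanimoto proved this conjecture, together with covariance under piecewise smooth $C^1$-diffeomorphisms \cite[Theorem 3.4]{DIT20}. Theirs is the only proof we know of. It rests on the self-adjointness of the stress-energy tensor on nonsmooth vector fields \cite{CW05}. The transformation law is extended to such fields, a translation is cut into three factors, the group law is checked by a cocycle computation, and positivity is reached through fractional Sobolev estimates. The covariance requires a separate argument, due to Henriques, with Borel's theorem and nilpotent groups of jets \cite[Appendix A]{DIT20}. The same paper exhibits a continuum of proper solitons for each net \cite[Theorem 3.6]{DIT20}, by means of the outerness of modular automorphisms and the automatic rotation covariance of representations \cite{DFK04}.

In this paper we prove both theorems in full, and we use none of these tools. Besides the basic properties of a net, we need only the transformation law of the stress-energy tensor for \emph{smooth} diffeomorphisms and vector fields. Together with the spectral gap of $L_0$, it yields
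\[
 1-|\langle\Omega,U(\g)\Omega\rangle|^2\le\frac c{48\pi}\int_0^{2\pi}\frac{(\g'')^2}{(\g')^3}\,d\theta .
\]
No third derivative occurs here. Therefore, if a diffeomorphism is smoothed in shrinking neighborhoods of finitely many points, with bounded second derivatives, the implementers form a Cauchy sequence. Normality on half-lines transfers this property to any soliton. The group law, the covariance and the positivity of energy are all inherited from the smooth approximants.

Several ingredients are taken from earlier work. The semiboundedness in Lemma \ref{lm:energy}(b) is a case of the quantum energy inequality of Fewster and Hollands \cite{FH05}, and the short proof we include follows their argument, which goes back to Flanagan \cite{Fla97}. Transporting such local lower bounds to a representation is the idea of \cite{Wei06}, and rescaling a cut-off translation is that of \cite{DIT20}. Factorization into localized diffeomorphisms is used as in \cite{DFK04,DIT20}. Testing the convergence of local implementers on the vacuum vector is a familiar device, cf.\ \cite{DDFL87}, as is the scaling limit in Section \ref{nonsmooth}, cf.\ \cite{Rob74,Buc74}. Our contribution is the Cauchy argument of Section \ref{convergence}, which replaces the analysis of nonsmooth vector fields and of jets.

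The plan is the following. Section \ref{preliminaries} fixes the setting and a notion of convergence for diffeomorphisms. In Section \ref{convergence} we prove the convergence of implementers, and in Section \ref{positivity} we deduce the main theorem. Section \ref{nonsmooth} treats the proper solitons. Section \ref{sobolev} records a by-product on Sobolev diffeomorphisms, which is not used elsewhere, and Section \ref{outlook} contains two questions.

\section{Preliminaries}\label{preliminaries}
We parametrize $S^1$ by the angle $\theta$ and identify it with $\RR\cup\{\infty\}$ through $x=\tan(\theta/2)$. The point $-1\in S^1$ is thus called $\infty$. An interval is an open, nonempty, non-dense arc $I$, and $I'$ is the interior of its complement. The intervals contained in $\RR$ are the bounded intervals and the half-lines.

\subsection{Conformal nets}
A {\bf conformal net} $(\A,U,\Omega)$ assigns to each interval $I$ a von Neumann algebra $\A(I)$ on a separable Hilbert space $\HH\neq\CC\Omega$, subject to these conditions.
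\begin{enumerate}[{(CN}1{)}]
\item {\bf Isotony and locality}: $\A(I)$ increases with $I$, and disjoint intervals have commuting algebras.
\item {\bf Covariance}: $U$ is a strongly continuous projective unitary representation of the group $\diff(S^1)$ of smooth orientation preserving diffeomorphisms, and
\begin{equation}\label{eq:cov}
 \Ad U(\g)(\A(I))=\A(\g I),\qquad U(\g)\text{ commutes with }\A(I)\text{ if }\g|_I=\id .
\end{equation}
\item {\bf Vacuum and positivity of energy}: on the M\"obius group, $U$ comes from a true representation, whose rotation generator $L_0$ is positive. The invariant vectors are the multiples of the unit vector $\Omega$, which is cyclic for the net.
\end{enumerate}
We shall use the following standard consequences, see \cite{GF93,FJ96}.
\begin{enumerate}[{(CN}1{)}]
\setcounter{enumi}{3}
\item {\bf Reeh--Schlieder property}: $\A(I)\Omega$ is dense in $\HH$.
\item {\bf Haag duality}: $\A(I')=\A(I)'$.
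\item {\bf Additivity}: if $I$ is a union of intervals $I_\alpha$, then the $\A(I_\alpha)$ generate $\A(I)$.
\item {\bf Irreducibility}: the $\A(I)$ are type III factors, and those with $I$ bounded generate $\B(\HH)$.
\item {\bf Spectral gap}: $L_0\ge\one-P_\Omega$, where $P_\Omega$ is the projection onto $\CC\Omega$.
\end{enumerate}
The last one holds because $e^{2\pi iL_0}=\one$ and the vectors in $\ker L_0$ are M\"obius invariant. We regard $U(\g)$ as a class of unitaries modulo phases, and write $w\in U(\g)$ for a representative.

\subsection{Representations of conformal nets}
A {\bf soliton} $\s$ consists of unital normal representations $\s_I$ of $\A(I)$ on one Hilbert space $\HH_\s$, for all intervals $I\subset\RR$, such that $\s_J$ extends $\s_I$ when $I\subset J$. On the union of the algebras of bounded intervals they define a $*$-homomorphism, which we denote by $\s$. Such a family indexed by all intervals of $S^1$ is a {\bf DHR representation}. A soliton is {\bf proper} if it is not the restriction of a DHR representation. Its {\bf index} is that of the inclusion $\s_{\RR_+}(\A(\RR_+))\subset\s_{\RR_-}(\A(\RR_-))'$. Recall that normal representations are strongly continuous on bounded sets.

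Let $\Gamma$ be a group of transformations fixing $\infty$ on which $U$ is defined. We call $\s$ {\bf $\Gamma$-covariant} if some projective unitary representation $U_\s$ of $\Gamma$ satisfies
\begin{equation}\label{eq:solcov}
 \Ad U_\s(\g)(\s_I(a))=\s_{\g I}(\Ad U(\g)(a)),\qquad \g\in\Gamma,\quad I\subset\RR,\quad a\in\A(I).
\end{equation}

\subsection{The spacetime symmetry groups}
\paragraph{Smooth diffeomorphisms.}
Translations and dilations are written $\tau_t(x)=x+t$ and $\delta_r(x)=rx$, $r>0$. We denote by $D_r\in U(\delta_r)$ the representative fixing $\Omega$. The subgroup $\diffc\subset\diff(S^1)$ consists of the elements equal to the identity near $\infty$. By Haag duality, their implementers lie in algebras of bounded intervals, so $\s$ can be applied to them. Diffeomorphisms are differentiated through their lifts in the variable $\theta$. A vector field $f\partial_\theta$ is identified with the function $f$, and $\Exp(tf)$ is its flow.

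\paragraph{The stress-energy tensor.}
The following facts are classical, see \cite[Appendix A]{Car04}, \cite[Section 3.2]{CKLW18} and \cite[Propositions 3.1 and 5.1]{FH05}. For real smooth $f$ there is a self-adjoint operator $T(f)$ with $e^{itT(f)}\in U(\Exp(tf))$ and $\langle\Omega,T(f)\Omega\rangle=0$, and $T(1)=L_0$. The smooth vectors of $L_0$ form a common core, invariant under $U$. On this core $T(f)$ is linear in $f$ and, for $\g\in\diff(S^1)$,
\begin{equation}\label{eq:schwarz}
 \Ad U(\g)(T(f))=T(\g_*f)-\frac c{24\pi}\int_0^{2\pi}\Big(S(\g)+\frac{(\g')^2-1}2\Big)f\,d\theta .
\end{equation}
Here $c>0$ is the central charge, $\g_*f=(\g'f)\circ\g^{-1}$ and $S(\g)=\g'''/\g'-\frac32(\g''/\g')^2$.

\paragraph{Piecewise smooth diffeomorphisms.}
Let $G$ be the group of orientation preserving $C^1$-diffeomorphisms which are smooth on each of finitely many closed arcs covering $S^1$, and put
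\[
 G_0=\{\g\in G:\g(\infty)=\infty\},\qquad G_1=\{\g\in G_0:\g'=1\text{ at }\infty\}.
\]
These are the groups $\mathrm{Diff}_+^{1,\mathrm{ps}}(S^1)$, $\mathrm{Diff}_{+,0}^{1,\mathrm{ps}}(S^1)$ and $\mathrm{Diff}_{+,1}^{1,\mathrm{ps}}(S^1)$ of \cite{DIT20}. The translations belong to $G_1$.

Set $N(\g)=\|\g''/\g'\|_\infty$. For $\g_n,\g\in G$ we write $\g_n\tends\g$ if
\begin{itemize}
\item $\sup_nN(\g_n)<\infty$, and
\item there is a finite {\bf exceptional set} $F\subset S^1$ such that, on each compact subset of $S^1\setminus F$, we have $\g_n=\g$ for all large $n$.
\end{itemize}
Since $\g'$ takes the value $1$, we have $|\log\g'|\le\pi N(\g)$. The chain rule then gives
\begin{equation}\label{eq:chain}
 N(\g\eta)\le N(\g)e^{\pi N(\eta)}+N(\eta),\qquad N(\g^{-1})\le N(\g)e^{\pi N(\g)} .
\end{equation}
Hence $\g_n\tends\g$ and $\eta_n\tends\eta$, with exceptional sets $F$ and $E$, imply $\g_n\eta_n\tends\g\eta$ and $\g_n^{-1}\tends\g^{-1}$, with exceptional sets $E\cup\eta^{-1}F$ and $\g F$.

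\begin{lemma}\label{lm:smoothing}
For $\g\in G$ there are $\g_n\in\diff(S^1)$ with $\g_n\tends\g$, the exceptional set being that of the nonsmooth points of $\g$. For $\g\in G_1$ there are $\g_n\in\diffc$ with $\g_n\tends\g$.
\end{lemma}
\begin{proof}
Take $\chi\in C_{\mathrm c}^\infty((-1,1))$ equal to $1$ near $0$. At each nonsmooth point $p$, let $\ell$ be the first order Taylor polynomial of $\g$ in the variable $\theta$, and replace $\g$ near $p$ by
\[
 \g_n(\theta)=\g(\theta)+\chi(n(\theta-p))\,(\ell(\theta)-\g(\theta)).
\]
This function is smooth. For $|\theta-p|\le1/n$ and $j=0,1,2$, the $j$-th derivative of $\ell-\g$ is $O(n^{j-2})$. Thus $\g_n'-\g'=O(1/n)$ and $\g_n''=O(1)$ uniformly, so $\g_n$ is a diffeomorphism for large $n$ and $\g_n\tends\g$. If $\g\in G_1$, we always include $\infty$ among the points $p$. There $\ell$ is the identity.
\end{proof}

\section{General results on solitons}
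We fix a conformal net $(\A,U,\Omega)$ and a soliton $\s$.

\subsection{Convergence of implementers}\label{convergence}
All that we need from \eqref{eq:schwarz} is contained in the first lemma.

\begin{lemma}\label{lm:energy}
Let $\g\in\diff(S^1)$ and $h\in C^\infty(S^1,\RR)$.
\begin{enumerate}[(a)]
\item $1-|\langle\Omega,U(\g)\Omega\rangle|^2\le\frac c{48\pi}\int_0^{2\pi}(\g'')^2(\g')^{-3}\,d\theta$.
\item $T(h^2)$ is bounded from below.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f=1/\g'$. Then $\g_*f=1$, and the integrand in \eqref{eq:schwarz} is $-f''+\frac12\big((f')^2/f+1/f-f\big)$. As $\int1/f=2\pi$, the Cauchy--Schwarz inequality gives $\int f\ge2\pi=\int 1/f$. Therefore, on the common core,
\begin{equation}\label{eq:basic}
 0\le U(\g)^*L_0U(\g)\le T(f)+\frac c{48\pi}\int_0^{2\pi}\frac{(f')^2}f\,d\theta .
\end{equation}
Taking vacuum expectations and using (CN8), we get (a).

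The right-hand side of \eqref{eq:basic} is homogeneous in $f$, and every strictly positive smooth function is a multiple of some $1/\g'$. So it is nonnegative for $f=h^2+\varepsilon$, $\varepsilon>0$. In this case $(f')^2/f\le4(h')^2$, and $\varepsilon\to0$ gives $T(h^2)\ge-\frac c{12\pi}\int(h')^2$.
\end{proof}

\begin{lemma}\label{lm:key}
Let $\g_n\in\diff(S^1)$, $\g_n\tends\id$ and $w_n\in U(\g_n)$.
\begin{enumerate}[(a)]
\item $|\langle\Omega,w_n\Omega\rangle|\to1$. Thus $w_n\Omega\to\Omega$ after a change of phases.
\item If $w_n\Omega\to\Omega$, then $w_n\to\one$ strongly.
\item If $w_n\Omega\to\Omega$ and all $\g_n$ are in $\diffc$, then $\s(w_n)\to\one$ strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The integrands in Lemma \ref{lm:energy}(a) are uniformly bounded and tend to $0$ outside a finite set.

(b) Take a bounded interval $J$ whose closure misses the exceptional set. For large $n$, $\g_n$ is the identity on $J$. Hence $w_na\Omega=aw_n\Omega\to a\Omega$ for $a\in\A(J)$, and these vectors are dense.

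(c) Cut $\RR$ at a point of $J$ into two half-lines $I_\pm$. For large $n$ we have $\g_n=\g_n^-\g_n^+$, where $\g_n^\pm\in\diffc$ equals $\g_n$ on $I_\pm$ and the identity elsewhere. Clearly $\g_n^-\tends\id$, so (a) and (b) provide $w_n^-\in U(\g_n^-)$ tending strongly to $\one$. Then $w_n^+=(w_n^-)^*w_n\in U(\g_n^+)$ also tends strongly to $\one$. By Haag duality $w_n^\pm$ is localized in a bounded subinterval of $I_\pm$, and normality on the two half-lines yields
\[
 \s(w_n)=\s_{I_-}(w_n^-)\,\s_{I_+}(w_n^+)\longrightarrow\one .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:cauchy}
Let $\g_n\in\diff(S^1)$ and $\g_n\tends\g\in G$. One can choose $w_n\in U(\g_n)$ so that $w_n\Omega$ converges. For any such choice, $w_n$ converges strongly to a unitary. If all $\g_n$ are in $\diffc$, so does $\s(w_n)$.
\end{lemma}
\begin{proof}
For arbitrary sequences of indices $m_j,n_j\to\infty$ we have $\g_{m_j}^{-1}\g_{n_j}\tends\id$. By Lemma \ref{lm:key}(a), $|\langle w_m\Omega,w_n\Omega\rangle|\to1$ as $m,n\to\infty$, whatever the phases. The projections onto $\CC w_n\Omega$ therefore converge in norm to a projection of rank one, and $w_n\Omega$ converges for suitable phases.

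For such a choice, $w_{m_j}^*w_{n_j}\Omega\to\Omega$. By Lemma \ref{lm:key}(b), $\|(w_n-w_m)\xi\|=\|w_m^*w_n\xi-\xi\|\to0$ for every $\xi$, so $w_n$ converges strongly to an isometry $w$. Applying this to $\g_n^{-1}\tends\g^{-1}$, we find phases $\lambda_n$ such that $\lambda_nw_n^*$ has a strong limit $v$. Then $wv=\lim\lambda_n\one$ is a nonzero scalar, and $w$ is onto. With Lemma \ref{lm:key}(c) in place of (b), this paragraph applies to $\s(w_n)$.
\end{proof}

In particular, we have the following limits in the projective unitary groups, which are Hausdorff topological groups for the strong topology:
\begin{align}
 U(\g)&:=\lim_nU(\g_n), &&\g\in G,\quad \diff(S^1)\ni\g_n\tends\g,\label{eq:U}\\
 U_\s(\g)&:=\lim_n\s(U(\g_n)), &&\g\in G_1,\quad \diffc\ni\g_n\tends\g.\label{eq:Us}
\end{align}
Approximating sequences exist by Lemma \ref{lm:smoothing}. Any two can be interlaced to form a third, so the limits depend only on $\g$. Since $\tends$ respects products, $U$ and $U_\s$ are projective representations. Constant sequences show that \eqref{eq:U} extends the given $U$.

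\begin{proposition}\label{pr:extension}
Both conditions in \eqref{eq:cov} hold for all $\g\in G$. In particular, the restriction of $\Ad U(\g)$ to $\A(I)$ depends only on $\g|_I$.
\end{proposition}
\begin{proof}
Take $\g_n$ from the first part of Lemma \ref{lm:smoothing}. Let $J$ be an interval with closure in $I$ and non-exceptional endpoints. For large $n$ we have $\g_nJ=\g J$, whence $\Ad U(\g)(\A(J))\subset\A(\g I)$. If $\g|_I=\id$, then $I$ contains no exceptional point. So $\g_n|_J=\id$ for large $n$, and $U(\g)$ commutes with $\A(J)$. By additivity we may replace $\A(J)$ by $\A(I)$ in both conclusions. The reverse inclusion follows by considering $\g^{-1}$.
\end{proof}

\begin{remark}
This extension coincides with that of \cite[Proposition A.4]{DIT20}. Indeed, $G$ is generated by elements which are smooth off one point $p$. For those, both extensions act on $\A(I)$, $p\notin\overline I$, as any smooth diffeomorphism with the same restriction to $I$ does, and these algebras generate $\B(\HH)$.
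\end{remark}

\subsection{Positivity of energy}\label{positivity}
We can now prove \cite[Theorem 3.4]{DIT20}.

\begin{theorem}\label{th:main}
Every soliton $\s$ of a conformal net is $G_1$-covariant with respect to $U_\s$. Moreover, there is a strongly continuous one-parameter unitary group $V(t)\in U_\s(\tau_t)$ with positive generator.
\end{theorem}
\begin{proof}
\emph{Covariance.} Let $\diffc\ni\g_n\tends\g\in G_1$, with $w_n$ as in Lemma \ref{lm:cauchy}. Let $a\in\A(I)$ with $I$ bounded. Enlarging $I$, we may assume that its endpoints are not exceptional. For large $n$ we then have $\g_nI=\g I$ and
\[
 \s(w_n)\s_I(a)\s(w_n)^*=\s_{\g I}(w_naw_n^*).
\]
The strong limit of this identity is \eqref{eq:solcov}. It extends to half-lines by additivity, both sides being normal in $a$.

\emph{Cut-off translations.} Take a real $k\in C_{\mathrm c}^\infty(\RR)$ equal to $1$ on $[-1,1]$. Let $f_n$ be the vector field $k(x/n)^2\partial_x$ and $\varphi_{n,t}=\Exp(tf_n)\in\diffc$. Then
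\begin{equation}\label{eq:flow}
 \varphi_{n,t}=\delta_n\,\varphi_{1,t/n}\,\delta_n^{-1},\qquad \varphi_{n,t}(x)=x+t\quad\text{for }|x|\le n-|t| .
\end{equation}
In the coordinate $y=-1/x$ the field $f_n$ reads $n^{-2}g(ny)\partial_y$, where $g(y)=y^2k(-1/y)^2$ vanishes near $0$ and equals $y^2$ for $|y|\ge1$. As $g''$ is bounded, the $f_n$ are bounded in $C^2$ on $|y|\le1$. On $|x|\le1$ they do not depend on $n$. So, in the variable $\theta$, we have $|f_n'|,|f_n''|\le M$ for some constant $M$. From $\log\varphi_{n,t}'=\int_0^tf_n'\circ\varphi_{n,s}\,ds$ we get first $\varphi_{n,t}'\le e^{M|t|}$ and then, by differentiating in $\theta$,
\begin{equation}\label{eq:flowbound}
 N(\varphi_{n,t})\le M|t|e^{M|t|}.
\end{equation}
Thus $\varphi_{n,t}\tends\tau_t$ for each $t$, with exceptional set $\{\infty\}$.

As a function of $\theta\in(-\pi,\pi)$, $f_1$ is the square of $\sqrt2\cos(\theta/2)k(\tan(\theta/2))$, which is smooth on $S^1$. By Lemma \ref{lm:energy}(b), $H=T(f_1)+C$ is positive for some constant $C$. Define
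\[
 u_n(t)=D_n\,e^{itH/n}D_n^*\in U(\varphi_{n,t}).
\]
For each $n$, this is a strongly continuous one-parameter group with positive generator, contained in the algebra of one bounded interval. By normality, $\s(u_n(t))$ is also a strongly continuous one-parameter group with positive generator.

\emph{The limit.} Uniformly for bounded $t$, we have
\begin{equation}\label{eq:vac}
 \|u_n(t)\Omega-\Omega\|=\|e^{itH/n}\Omega-\Omega\|\longrightarrow0 .
\end{equation}
By Lemma \ref{lm:cauchy}, $V(t)=\lim_n\s(u_n(t))$ exists strongly and belongs to $U_\s(\tau_t)$. The group law passes to the limit.

Let $t_j$ be a bounded sequence and $m_j,n_j\to\infty$. Then $\varphi_{m_j,t_j}^{-1}\varphi_{n_j,t_j}\tends\id$ by \eqref{eq:chain}, \eqref{eq:flow} and \eqref{eq:flowbound}. Hence $\s(u_{m_j}(t_j))^*\s(u_{n_j}(t_j))\to\one$ strongly, by \eqref{eq:vac} and Lemma \ref{lm:key}(c). This says that $\s(u_n(t))\xi$ is uniformly Cauchy on bounded sets of $t$, for every $\xi\in\HH_\s$. Therefore $V$ is strongly continuous.

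Finally, let $\psi\in L^1(\RR)$ satisfy $\int\psi(t)e^{itp}dt=0$ for all $p\ge0$. Then $\int\psi(t)\s(u_n(t))\,dt=0$ for every $n$, and dominated convergence gives $\int\psi(t)V(t)\,dt=0$. So the generator of $V$ has no negative spectrum.
\end{proof}

\subsection{Solitons from nonsmooth diffeomorphisms}\label{nonsmooth}
We turn to the solitons constructed in \cite[Section 3.2]{DIT20}; see \cite{LX04} and \cite[Section 4.1]{WeiThesis} for precursors. Let $\diff(S^1,\infty)$ be the group of orientation preserving homeomorphisms $\nu$ which fix $\infty$ and are smooth diffeomorphisms of the closed interval $-\pi\le\theta\le\pi$. Put $r(\nu)=\nu'(-\pi)/\nu'(\pi)$, the ratio of the one-sided derivatives at $\infty$. For an interval $I\subset\RR$, extend $\nu|_I$ to some $\nu_I\in G$ and set
\[
 \s_{\nu,I}=\Ad U(\nu_I)|_{\A(I)} .
\]
By Proposition \ref{pr:extension}, these maps do not depend on the extensions and form a soliton $\s_\nu$. The next statement is \cite[Proposition 3.5 and Theorem 3.6]{DIT20}.

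\begin{theorem}\label{th:proper}
For $\nu\in\diff(S^1,\infty)$, the soliton $\s_\nu$ is irreducible, of index $1$ and $G_0$-covariant. It is proper if $r(\nu)\neq1$. Two such solitons $\s_\nu,\s_\mu$ are unitarily equivalent exactly when $r(\nu)=r(\mu)$.
\end{theorem}
\begin{proof}
Since $\s_{\nu,I}(\A(I))=\A(\nu I)$, irreducibility follows from (CN7) and the value of the index from Haag duality. For $\g\in G_0$, both one-sided derivatives of $\nu\g\nu^{-1}$ at $\infty$ equal the derivative of $\g$. So $\nu\g\nu^{-1}\in G$, and $\g\mapsto U(\nu\g\nu^{-1})$ satisfies \eqref{eq:solcov} by Proposition \ref{pr:extension}. Likewise, if $r(\nu)=r(\mu)$, then $\mu\nu^{-1}\in G$, and $U(\mu\nu^{-1})$ intertwines $\s_\nu$ with $\s_\mu$.

For the remaining claims we may thus assume that $\nu(x)=x$ for $x\le-1$ and $\nu(x)=rx$ for $x\ge1$, where $r=r(\nu)$. Observe that, if $z\in\B(\HH)$ commutes with the algebra of an interval around $x=0$, then
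\begin{equation}\label{eq:scaling}
 D_nzD_n^*\longrightarrow\langle\Omega,z\Omega\rangle\one\quad\text{weakly}.
\end{equation}
Indeed, any weak limit point commutes with the algebras of all bounded intervals. It is a scalar by (CN7), and its value is fixed by $D_n\Omega=\Omega$.

Let $I_-=(-\infty,-1)$, $I_+=(1,\infty)$, $a\in\A(I_-)$ and $b\in\A(I_+)$. By \eqref{eq:scaling},
\begin{equation}\label{eq:invariant}
 \s_{\nu,I_-}(D_naD_n^*)\,\s_{\nu,I_+}(D_nbD_n^*)=D_n(aD_rbD_r^*)D_n^*\longrightarrow\langle\Omega,aD_rb\Omega\rangle\one
\end{equation}
weakly. These scalar limits are unitary invariants of $\s_\nu$. They determine $D_r$, by the Reeh--Schlieder property. In turn $D_r$ determines $r$: if $D_s=\one$ with $s\ne1$, an interval $I$ disjoint from $\delta_sI$ would have an abelian algebra, against (CN7). Hence equivalent solitons have the same ratio.

Suppose that $\s_\nu$ extends to a DHR representation $\rho$, and let $J=S^1\setminus[-1,1]$. The left-hand side of \eqref{eq:invariant} is then $\rho_J(D_nabD_n^*)$. By \eqref{eq:scaling} and the normality of $\rho_J$, it tends weakly to $\langle\Omega,ab\Omega\rangle\one$. Therefore $D_r=\one$ and $r=1$.
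\end{proof}

\section{Sobolev diffeomorphism covariance}\label{sobolev}
For $s>3/2$, the orientation preserving $C^1$-diffeomorphisms of Sobolev class $H^s$ form a metrizable topological group $\D^s(S^1)$ \cite[Theorem B.2]{IKT13}. Convolution of lifts shows that $\diff(S^1)$ is dense in it. Covariance under $\D^s(S^1)$ was obtained for all conformal nets when $s>3$ \cite{CDIT21}, and for the $\mathrm U(1)$-current net and the Virasoro nets with integer central charge when $s>2$ \cite[Section 5]{DIT20}. Lemma \ref{lm:energy} gives it for all nets when $s=2$, and hence when $s\ge2$.

\begin{proposition}
In any conformal net, $U$ extends to a strongly continuous projective representation of $\D^2(S^1)$ such that $\Ad U(\g)(\A(I))=\A(\g I)$.
\end{proposition}
\begin{proof}
We first check parts (a) and (b) of Lemma \ref{lm:key} for smooth $\g_n\to\id$ in $\D^2(S^1)$. Part (a) follows from Lemma \ref{lm:energy}(a), as $\g_n'\to1$ uniformly and $\g_n''\to0$ in $L^2$. For (b), take $\chi\in C^\infty(S^1,\RR)$ equal to $0$ on an interval $J_0$ and to $1$ on an interval $J_1$. Using lifts which tend to $\id$, put $\eta_n=\id+\chi\cdot(\g_n-\id)$. For large $n$, $\eta_n$ and $\eta_n^{-1}\g_n$ are smooth diffeomorphisms, trivial on $J_0$ and on $J_1$ respectively, and both tend to $\id$ in $\D^2(S^1)$. By (a) and the proof of Lemma \ref{lm:key}(b), both have implementers tending strongly to $\one$. Their product is $\lambda_nw_n$ for some phases $\lambda_n$, and $w_n\Omega\to\Omega$ forces $\lambda_n\to1$. This proves (b).

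The proof of Lemma \ref{lm:cauchy} now shows that $U(\g_n)$ converges whenever smooth $\g_n$ converge in $\D^2(S^1)$. As for \eqref{eq:U}, the limits define a projective representation. It is continuous by a diagonal argument, since the projective unitary group of $\HH$ is metrizable. If $\g_n\to\g$ and $\overline J\subset I$, then $\g_nJ\subset\g I$ for large $n$, and covariance follows as in Proposition \ref{pr:extension}.
\end{proof}

\section{Outlook}\label{outlook}
Two questions from \cite[Section 6]{DIT20} mark the limits of the method.
\begin{itemize}
\item Must a soliton be covariant under dilations? If $\g_n\tends\g$, then $\g_n'\to\g'$ uniformly. Hence only elements of $G_1$ can be approximated from $\diffc$, and \eqref{eq:Us} does not reach the dilations.
\item Are conformal nets $\D^s(S^1)$-covariant for $3/2<s<2$? The integral in Lemma \ref{lm:energy}(a) may diverge in this range, so one would need a bound on $\langle\Omega,U(\g)\Omega\rangle$ which does not pass through the expectation of $L_0$.
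\end{itemize}

\end{document}
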